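\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\emptyset{\varnothing}
\renewcommand\phi{\varphi}
\newcommand\R{\mathbb{R}}
\newcommand\B{\mathcal{B}}
\newcommand\W{\mathcal{W}}
\newcommand\Or{\mathcal{O}}
\DeclareMathOperator{\bis}{bis}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short derivation of four bisection fans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polyhedral norms, bisectors, bisection fans, Wasserstein distance}
\subjclass[2020]{46B20, 52B12, 52A21, 52C45}

\begin{document}

\begin{abstract}
Jal and Jochemko determined the bisection fans of polygonal norms, the $\ell_\infty$-norm, the $\ell_1$-norm and the discrete Wasserstein norm. We give a short, self-contained proof of these results. The main simplification concerns the Wasserstein norm. A cell of the bisector labelled by two facets that meet is non-empty exactly when the corresponding $\ell_1$-cell is. A cell labelled by two disjoint facets is non-empty exactly when it contains a metric midpoint of the sites. The argument also shows that the Wasserstein fan is the normal fan of a polytope, and that generic bisectors for the last two norms have $\Theta(3^d)$ maximal cells.
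\end{abstract}

\maketitle

\section{Introduction}

The points equidistant from two sites form their bisector. If distance is measured by a norm whose unit ball is a polytope $P$, then the bisector is a polyhedral complex. Each of its points is seen from the first site through a facet $F$ of $P$ and from the second site through a facet $G$, and the pair $(F,G)$ labels a cell. Which labels occur depends on the direction from one site to the other. Criado, Joswig and Santos~\cite{CJS} found that for the tropical norm this dependence is described by a polyhedral fan, the \textit{bisection fan}.

The main result of Jal and Jochemko~\cite{JJ} is that this fan exists, and has an explicit description, for four further families of norms. The hardest of the four is the discrete Wasserstein norm. There the proof rests on a description of the non-empty cells by four systems of inequalities, two of which range over all subsets of an index set. Points in the cells are constructed case by case, and one case splits into three more. In this article we reprove all four descriptions by a shorter route.\\

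\textit{Main contributions:}
We prove the following statements without using any result of~\cite{JJ}.
\begin{itemize}
\item For a polygon, the rays of the bisection fan are spanned by the differences of vertices (Theorem~\ref{thm:polygon}). The proof sweeps a line across the polygon.
\item For the $\ell_\infty$- and the $\ell_1$-norm, the bisection fan is the face fan refined by the linear hyperplanes parallel to the facets (Theorems~\ref{thm:cube} and~\ref{thm:l1}). Both proofs reduce to a product of intervals.
\item For the Wasserstein norm, a generic bisector determines and is determined by the signs of certain subset sums (Theorem~\ref{thm:signs}). The bisection fan is the resonance arrangement refined by the regions of linearity of an explicit function (Theorem~\ref{thm:fan}).
\end{itemize}
The step that removes most of the work is Proposition~\ref{prop:W}. If the two facets meet, then the $\ell_1$-cell is unbounded in two coordinate directions, which let us slide it onto the hyperplane carrying the Wasserstein norm. If they are disjoint, then the triangle inequality gives a necessary condition, and cutting the transported mass in half shows that it is sufficient. Apart from signs of coordinates, two inequalities remain in either case.

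As by-products, the Wasserstein fan is polytopal, and the lower bounds $\Omega(2^d)$ of~\cite{JJ} on the number of cells improve to the exact order $\Theta(3^d)$ (Theorem~\ref{thm:count}).\\

\textit{Related work:}
Bisectors for polyhedral norms in dimensions two and three were studied by Ma~\cite{Ma}, and in all dimensions in~\cite{CJS}; see also~\cite{HMW}. Describing a bisector by chords of the unit ball is an old idea. It appears, for instance, in work of Zong~\cite{Zong}, who also obtained the number of pieces of a polygonal bisector.

The closest work is~\cite{JJ}, and we know of no other proof of its results. The four descriptions, the notion of a bisection cone and Propositions~\ref{prop:chord}, \ref{prop:cube} and~\ref{prop:l1} are due to Jal and Jochemko. We also keep three ingredients of their proofs: writing an $\ell_1$-cell coordinate by coordinate, adjusting its unbounded coordinates, and testing a Wasserstein bisector on the labels whose second entry is the negative support. The new ingredients are the midpoint argument, the resulting form of Proposition~\ref{prop:W}, and the convex function in the proof of Theorem~\ref{thm:fan}. We refer to statements of~\cite{JJ} by their numbers in the arXiv version.\\

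\textit{Outline:}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:cones} contains two general observations. Sections~\ref{sec:polygons} to~\ref{sec:W} treat the four families in turn. We count cells in Section~\ref{sec:count} and close with an open problem in Section~\ref{sec:outlook}.

\section{Preliminaries}\label{sec:prelim}

Let $P=-P$ be a full-dimensional polytope in a finite-dimensional real vector space $V$, and let $\|\cdot\|$ be the norm with unit ball $P$. The \textbf{facet cone} of a facet $F$ is $C_F=\R_{\geq0}F$. After a translation the two sites are $0$ and $a$. The \textbf{cell} of their bisector with label $(F,G)$, for facets $F$ and $G$, is
\[
\bis_{F,G}(0,a)\ =\ \{x\in C_F\cap(a+C_G)\colon \|x\|=\|x-a\|\}\,.
\]

\begin{dfn}[\cite{CJS,JJ}]
Points $a,b\in V$ are \textbf{equivalent} if the non-empty cells of the bisector of $0$ and $a$ have the same labels as those of the bisector of $0$ and $b$. A point is in \textbf{general position} if it is equivalent to all points in some neighborhood. A fan is the \textbf{bisection fan} of $P$ if two points in general position are equivalent exactly when they are interior to the same maximal cone.
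\end{dfn}

The \textbf{chambers} of a complete fan are the interiors of its maximal cones. They are the connected components of their union. The chambers of the common refinement of two complete fans are the non-empty intersections of a chamber of one with a chamber of the other.

The \textbf{regions of linearity} of a piecewise linear function are the closures of the connected components of the set of points near which it is linear. If the function is convex and positively homogeneous, then it is the support function of a polytope, and it is linear near $x$ exactly when $x$ lies in a chamber of the normal fan of that polytope. Adding support functions corresponds to taking the common refinement of normal fans; see~\cite[Chapter 7]{Ziegler}.

For $x\in\R^d$ and $I\subseteq[d]$ we write $I^c=[d]\setminus I$ and
\[
x(I)=\sum_{i\in I}x_i\,,\qquad \lambda_I(x)=x(I)-x(I^c)\,.
\]
The vectors $x^+$ and $x^-$ have coordinates $\max\{x_i,0\}$ and $\max\{-x_i,0\}$, so that $x=x^+-x^-$. The \textbf{positive support} of $x$ is $\{i\colon x_i>0\}$.

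\section{Bisection cones and bisection fans}\label{sec:cones}

The \textbf{bisection cone} $\B_{F,G}$ is the set of all $a$ for which $\bis_{F,G}(0,a)$ is non-empty. It consists of the directions of chords from $G$ to $F$; compare~\cite[Proposition 3.2]{JJ}.

\begin{prop}\label{prop:chord}
For all facets $F,G$ we have $\B_{F,G}=\{t(v-u)\colon t\geq0,\ v\in F,\ u\in G\}$.
\end{prop}

\begin{proof}
A point $x$ lies in $\bis_{F,G}(0,a)$ and has norm $t$ if and only if $x=tv$ and $x-a=tu$ for some $v\in F$ and $u\in G$.
\end{proof}

The following lemma lets us ignore all points on the walls of a candidate fan.

\begin{lem}\label{lem:chambers}
Let $\Delta$ be a complete fan. Suppose that two points lying in chambers of $\Delta$ are equivalent exactly when they lie in the same chamber. Then a point is in general position if and only if it lies in a chamber, and $\Delta$ is the bisection fan.
\end{lem}

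\begin{proof}
Chambers are open, so their points are in general position. Any other point lies in at least two maximal cones. Each of its neighborhoods therefore meets two chambers and contains inequivalent points.
\end{proof}

In each of the next four sections it thus suffices to show that the chamber of a point determines its labels and can be recovered from them.

\section{Polygons}\label{sec:polygons}

Let $P\subset\R^2$ be a centrally symmetric polygon with vertices $v_1,\ldots,v_{2n}$.

\begin{thm}[{\cite[Theorem 4.3]{JJ}}]\label{thm:polygon}
The lines $\R(v_i-v_j)$, $i\neq j$, cut out the bisection fan of $P$.
\end{thm}

\begin{proof}
Let $a$ lie on none of these lines, and call $\det(a,x)$ the height of $x$. The vertices have distinct heights, and knowing the chamber of $a$ is the same as knowing their order by height. Traversed counterclockwise, the boundary of $P$ consists of a rising chain and a falling chain. No edge is parallel to $a$, so a chord in direction $a$ starts on the falling chain and ends on the rising chain. By Proposition~\ref{prop:chord},
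\begin{equation}\label{eq:sweep}
a\in\B_{F,G}\iff F\text{ rises, $G$ falls, and their height ranges share an interior point.}
\end{equation}
Hence the order determines the labels.

Conversely, every edge occurs in some label. So the labels determine the two chains, and with them the order of the vertices within each chain. An inner vertex $v$ of the rising chain is lower than an inner vertex $w$ of the falling chain if and only if some label $(F,G)$ has $F$ above $v$ in the rising chain and $G$ below $w$ in the falling chain. Thus the labels determine the whole order.
\end{proof}

\section{\texorpdfstring{$\ell_\infty$}{l-infinity}-norm}\label{sec:cube}

Let $P=[-1,1]^d$, with facets $F_i^\sigma=\{x\in P\colon x_i=\sigma\}$ for $i\in[d]$ and $\sigma=\pm1$.

\begin{prop}[{\cite[Proposition 5.1]{JJ}}]\label{prop:cube}
Let $F=F_i^\sigma$ and $G=F_j^\tau$ with $i\neq j$. Then
\[
\B_{F,G}=\{a\colon \sigma a_i\geq0\geq\tau a_j\}\,,\qquad \B_{F,F}=\{a\colon a_i=0\}\,,\qquad \B_{F,-F}=C_F\,.
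\]
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:chord}. The Minkowski sum $F+(-G)$ is the part of $2P$ where $\sigma x_i\geq0\geq\tau x_j$. The sum $F+(-F)$ is the part of $2P$ where $x_i=0$. Finally, $F+F=2F$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.2]{JJ}}]\label{thm:cube}
The bisection fan of the cube is its face fan refined by the coordinate hyperplanes.
\end{thm}

\begin{proof}
A point in a chamber lies in no cone $\B_{F,F}$. Its membership in the cones $\B_{F,-F}$ records exactly its facet cone. For $d\geq2$, its membership in the remaining cones records exactly the signs of its coordinates. For $d=1$ the facet cone already gives the sign.
\end{proof}

\section{\texorpdfstring{$\ell_1$}{l1}-norm}\label{sec:l1}

The facet cones of the cross-polytope are the orthants
\[
\Or_I=\{x\in\R^d\colon x_i\geq0\text{ for }i\in I,\ x_i\leq0\text{ for }i\notin I\}\,,\qquad I\subseteq[d]\,,
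\]
and $\|x\|_1=\lambda_I(x)$ on $\Or_I$. We label cells by pairs $(I,J)$ and write $\B_{I,J}$ for the bisection cones. In this section and the next we use the sign condition
\begin{equation}\label{eq:S}
a_i\geq0\ \text{ for } i\in I\setminus J\,,\qquad a_i\leq0\ \text{ for } i\in J\setminus I\,.\tag{S}
\end{equation}

\begin{prop}[{\cite[Proposition 6.1]{JJ}}]\label{prop:l1}
We have $a\in\B_{I,J}$ if and only if \eqref{eq:S} holds and $\lambda_J(a)\leq0\leq\lambda_I(a)$.
\end{prop}

\begin{proof}
The set $R=\Or_I\cap(a+\Or_J)$ is given by the conditions
\begin{equation}\label{eq:box}
\begin{aligned}
0\leq x_i\leq a_i\quad&(i\in I\setminus J)\,, &\qquad x_i\geq\max\{0,a_i\}\quad&(i\in I\cap J)\,,\\
a_i\leq x_i\leq 0\quad&(i\in J\setminus I)\,, & x_i\leq\min\{0,a_i\}\quad&(i\notin I\cup J)\,.
\end{aligned}
\end{equation}
So $R$ is non-empty exactly when \eqref{eq:S} holds. On $R$ we have
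\begin{equation}\label{eq:diff}
\|x\|_1-\|x-a\|_1\ =\ \lambda_I(x)-\lambda_J(x-a)\ =\ \lambda_J(a)+2x(I\setminus J)-2x(J\setminus I)\,.
\end{equation}
By \eqref{eq:box}, the values of this function fill the interval from $\lambda_J(a)$ to $\lambda_J(a)+2a(I\setminus J)-2a(J\setminus I)=\lambda_I(a)$. The cell is non-empty exactly when $0$ is one of these values.
\end{proof}

\begin{thm}[{\cite[Theorem 6.2]{JJ}}]\label{thm:l1}
The hyperplanes $x_i=0$, $i\in[d]$, and $\lambda_I(x)=0$, $I\subseteq[d]$, cut out the bisection fan of the cross-polytope.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:l1}, the chamber determines the labels. Conversely, let $a$ lie in a chamber and have positive support $A$. Then $A$ is the only set $I$ with $a\in\B_{I,I^c}$. For $J=A^c$, both \eqref{eq:S} and $\lambda_J(a)\leq0$ hold whatever $I$ is. Hence $a\in\B_{I,A^c}$ if and only if $\lambda_I(a)>0$, and the labels determine the chamber.
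\end{proof}

\section{Discrete Wasserstein norm}\label{sec:W}

Let $d\geq2$ and $H=\{x\in\R^d\colon x([d])=0\}$. The \textbf{discrete Wasserstein norm} on $H$ is
\[
\|x\|\ =\ \tfrac12\|x\|_1\ =\ x^+([d])\ =\ x^-([d])\,;
\]
see~\cite[Corollary 8]{Celik}. Its unit ball is the root polytope $\conv\{e_i-e_j\colon i\neq j\}$. Call $I$ \textbf{proper} if $\emptyset\neq I\subsetneq[d]$. For proper $I$ the norm equals $x(I)$ on $H\cap\Or_I$. These linear forms are distinct on $H$, so the cones $H\cap\Or_I$ are the facet cones. The corresponding facets are $\conv\{e_i-e_j\colon i\in I,\ j\notin I\}$. We write $\W_{I,J}$ for the bisection cones.

A pair $(I,J)$ is \textbf{touching} if $I\cap J\neq\emptyset$ and $I\cup J\neq[d]$. This says that the two facets have a vertex in common.

\begin{prop}\label{prop:W}
Let $I,J$ be proper and $a\in H$. Then $a\in\W_{I,J}$ if and only if \eqref{eq:S} holds and
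\[
\min\{a(I),\,a(J^c)\}\ \geq\
\begin{cases}0&\text{if $(I,J)$ is touching,}\\[2pt] \tfrac12\|a\|&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
The Wasserstein cell is the intersection of $H$ with the $\ell_1$-cell of the same label. So \eqref{eq:S} is necessary, and we assume it from now on.

Let $(I,J)$ be touching, with $i\in I\cap J$ and $j\notin I\cup J$. By \eqref{eq:box} and \eqref{eq:diff}, a point of the $\ell_1$-cell stays in that cell when we increase $x_i$ or decrease $x_j$. One of these moves takes it into $H$. Thus $\W_{I,J}=H\cap\B_{I,J}$. Since $\lambda_I(a)=2a(I)$ and $\lambda_J(a)=-2a(J^c)$, Proposition~\ref{prop:l1} gives the claim.

Now let $(I,J)$ be non-touching. Replacing $(I,J,a)$ by $(I^c,J^c,-a)$ negates the cell and preserves the stated conditions, so we may assume $I\cap J=\emptyset$. Then \eqref{eq:S} says that $a^-$ vanishes on $I$ and $a^+$ vanishes on $J$. If $x$ lies in the cell, then \eqref{eq:box} gives
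\[
\|x\|=x(I)\leq a(I)\qquad\text{and}\qquad\|x-a\|=(x-a)(J)\leq-a(J)=a(J^c)\,.
\]
The two norms are equal, so by the triangle inequality both are at least $\frac12\|a\|$.

Conversely, suppose that $a(I)=a^+(I)$ and $a(J^c)=a^-(J)$ are at least $\frac12\|a\|$. Then we can write $a^+=y+y'$ and $a^-=z+z'$ with four non-negative vectors of coordinate sum $\frac12\|a\|$, where $y$ is supported in $I$ and $z$ is supported in $J$. Put
\[
x=y-z'\,,\qquad\text{so that}\qquad x-a=z-y'\,.
\]
As $z'$ vanishes on $I$ and $y'$ vanishes on $J$, we have $x\in H\cap\Or_I$ and $x-a\in H\cap\Or_J$. Both have norm $\frac12\|a\|$, so $x$ lies in the cell.
\end{proof}

To compare with~\cite[Proposition 7.1]{JJ}, let $I\cap J=\emptyset$ and $M=(I\cup J)^c$. Under \eqref{eq:S} we have $\|a\|=a(I)+a^+(M)=-a(J)+a^-(M)$. Our two inequalities therefore say that $a(J)\leq a(K)\leq a(I)$ for all $K\subseteq M$, which is the system given there.

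For $a\in H$ and $I\subseteq[d]$ put
\[
\alpha_I(a)=\lambda_I(a^+)\,,\qquad\beta_I(a)=\lambda_I(a^-)\,.
\]
We call $a$ \textbf{generic} if $a(I)\neq0$ for all proper $I$, and $\alpha_I(a)\neq0\neq\beta_I(a)$ for all $I$. In that case $D(a)$ denotes the list of the signs of all these numbers. It includes the signs of the coordinates, and so determines the positive support $A$. Note that
\begin{equation}\label{eq:restrict}
\alpha_I(a)=\alpha_{I\cap A}(a)\qquad\text{and}\qquad\beta_I(a)=\beta_{I\cup A}(a)\,.
\end{equation}
Thus $D(a)$ records which subsets have positive sum, which subsets of $A$ carry more than half of $a^+$, and which subsets of $A^c$ carry more than half of $a^-$. These are the positive sums, heavy positive sums and light negative sums of~\cite{JJ}, and our notion of genericity agrees with the one used there.

\begin{thm}[{\cite[Theorem 7.2]{JJ}}]\label{thm:signs}
Generic points $a,b\in H$ are equivalent if and only if $D(a)=D(b)$.
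\end{thm}

\begin{proof}
Let $a$ be generic with positive support $A$. Since $a^+([d])=a^-([d])=\|a\|$,
\begin{equation}\label{eq:half}
2a(K)-\|a\|\ =\ \begin{cases}\alpha_K(a)&\text{if }K\subseteq A\,,\\ -\beta_K(a)&\text{if }K\supseteq A\,.\end{cases}
\end{equation}
If a non-touching pair $(I,J)$ satisfies \eqref{eq:S}, then $I\subseteq A\subseteq J^c$ or $J^c\subseteq A\subseteq I$, so \eqref{eq:half} applies to both $I$ and $J^c$. Hence $D(a)$ decides all conditions in Proposition~\ref{prop:W} and determines the labels.

Conversely, $A$ is the only proper set $I$ with $a\in\W_{I,I^c}$. Take $J=A^c$. Then \eqref{eq:S} holds for every $I$, and $a(J^c)=\|a\|$. The pair $(I,A^c)$ is non-touching exactly when $I\subseteq A$ or $I\supseteq A$. So for proper $I$,
\[
a\in\W_{I,A^c}\iff
\begin{cases}
\alpha_I(a)>0&\text{if }I\subseteq A\,,\\
\beta_I(a)<0&\text{if }I\supseteq A\,,\\
a(I)>0&\text{otherwise.}
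\end{cases}
\]
In the first two cases $a(I)>0$ holds automatically, and always $\alpha_\emptyset(a)<0<\beta_{[d]}(a)$. In view of \eqref{eq:restrict}, the labels determine all of $D(a)$.
\end{proof}

It remains to see that the level sets of $D$ are the chambers of a fan. The \textbf{resonance arrangement} in $H$ consists of the hyperplanes $x(I)=0$ with $I$ proper. Following~\cite{JJ}, define $p=\sum_{I\subseteq[d]}(f_I+g_I)$ on $H$, where
\[
f_I(x)=\max\{x(K)\colon K\subseteq I\text{ or }K\subseteq I^c\}\,,\qquad
g_I(x)=\min\{x(K)\colon K\subseteq I\text{ or }K\subseteq I^c\}\,.
\]

\begin{thm}[{cf.\ \cite[Corollary 7.3 and Theorem 7.4]{JJ}}]\label{thm:fan}
The regions of linearity of $p$ are the maximal cones of a fan $\mathcal G$. The common refinement $\Delta$ of $\mathcal G$ and the fan of the resonance arrangement is the bisection fan of the discrete Wasserstein norm. Its chambers are the level sets of $D$, and a point is in general position if and only if it is generic. Moreover, $\Delta$ is the normal fan of a polytope.
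\end{thm}

\begin{proof}
We have $f_I(x)=\max\{x^+(I),x^+(I^c)\}=\frac12(\|x\|+|\alpha_I(x)|)$, and likewise $g_I(x)=-\frac12(\|x\|+|\beta_I(x)|)$. Hence
\[
p(x)=\phi(x^+)-\phi(x^-)\,,\qquad\text{where}\qquad\phi(y)=\frac12\sum_{I\subseteq[d]}|\lambda_I(y)|\,.
\]
If $d=2$, then $p=0$, the level sets of $D$ are the two open rays of the line $H$, and the result follows from Theorem~\ref{thm:signs} and Lemma~\ref{lem:chambers}. Let $d\geq3$.

The function $\phi$ is convex and even in each coordinate, so it is non-decreasing in each coordinate on $\R_{\geq0}^d$. It follows that $q(x)=\phi(x^+)+\phi(x^-)$ is convex. We claim that each of $p$ and $q$ is linear near $x$ if and only if no $\alpha_I(x)$ and no $\beta_I(x)$ vanishes.

If no $\alpha_I(x)$ vanishes, then $\phi$ is linear near $x^+$. Being even, it does not depend there on the coordinates in which $x^+$ is zero. So $x\mapsto\phi(x^+)$ is linear near $x$. The same holds for $\beta_I$ and $x^-$, which proves one direction.

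If $\alpha_I(x)=0$ and $x\neq0$, then there are $i\in I$ and $j\notin I$ with $x_i,x_j>0$. Consider $x+t(e_i-e_j)$ for small $|t|$. Its negative part is constant, while $\phi$ of its positive part is a sum of convex functions of $t$, one of which is $|t|$. So neither $p$ nor $q$ is linear near $x$. The case $\beta_I(x)=0$ is symmetric. The origin is a limit of the points $t(e_1+e_2-2e_3)$, $t>0$, at which $\alpha_{\{1\}}$ vanishes. This proves the claim.

Thus $p$ has the same regions of linearity as the convex function $q$. They form a normal fan $\mathcal G$, and $\Delta$ is the normal fan of the polytope with support function $q(x)+\sum_I|x(I)|$. By the claim, the union of the chambers of $\Delta$ is the set of generic points. Each level set of $D$ is open and convex, because it lies in an open orthant, on which all $\alpha_I$ and $\beta_I$ are linear. So the level sets are the connected components of the set of generic points, that is, the chambers. Theorem~\ref{thm:signs} and Lemma~\ref{lem:chambers} finish the proof.
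\end{proof}

\section{Complexity of bisectors}\label{sec:count}

Let $N(a)$ be the number of pairs of facets $(F,G)$ with $a\in\B_{F,G}$. For $a$ in general position, each non-empty cell is the section of $C_F\cap(a+C_G)$ by a hyperplane that meets its interior~\cite[Theorem 1]{CJS}, so $N(a)$ is the number of maximal cells of the bisector. The first two parts below are those of~\cite[Theorem 8.1]{JJ}. The last two sharpen the bounds $\Omega(2^d)$ proved there. The rotation used for them is a standard averaging device for intersecting families, in the spirit of~\cite{Katona}.

\begin{thm}\label{thm:count}
Let $a$ be in general position. Then
\begin{enumerate}
\item $N(a)=2n-1$ for a centrally symmetric $2n$-gon;
\item $N(a)=d^2-d+1$ for the $\ell_\infty$-norm;
\item $3^{d-1}\leq N(a)\leq3^d$ for the $\ell_1$-norm;
\item $3^{d-1}-2^{d+1}\leq N(a)\leq3^d$ for the discrete Wasserstein norm.
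\end{enumerate}
\end{thm}

\begin{proof}
(1): By \eqref{eq:sweep}, the labels correspond to the $2n-1$ gaps between consecutive heights of vertices.

(2): By Proposition~\ref{prop:cube}, there is one label for each ordered pair $i\neq j$, and one label of the form $(F,-F)$.

(3): We only use that $a$ has no zero coordinate. Let $A$ be its positive support, put $w(X)=\sum_{i\in X}|a_i|$, and call $X$ small if $w(X)\leq\frac12\|a\|_1$. Encode $(I,J)$ by the symmetric differences $X=I\mathbin{\triangle}A$ and $Z=J\mathbin{\triangle}A^c$. Then \eqref{eq:S} says $X\cap Z=\emptyset$, and
\[
\lambda_I(a)=\|a\|_1-2w(X)\,,\qquad\lambda_J(a)=2w(Z)-\|a\|_1\,.
\]
By Proposition~\ref{prop:l1}, the labels correspond to the ordered partitions $(X,Y,Z)$ of $[d]$ into possibly empty parts with $X$ and $Z$ small. There are $3^d$ ordered partitions, and they form $3^{d-1}$ orbits under cyclic rotation of the parts. At most one part of a partition is not small, so every orbit contains a label.

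(4): Every Wasserstein label is an $\ell_1$-label, and by the proof of Proposition~\ref{prop:W} the converse holds for touching pairs. A non-touching pair with \eqref{eq:S} satisfies $I\subseteq A\subseteq J^c$ or $J^c\subseteq A\subseteq I$, so there are at most $2\cdot2^d$ such pairs. Now apply the count in (3).
\end{proof}

\section{Outlook}\label{sec:outlook}

For the $\ell_1$-norm and the Wasserstein norm, the chamber of $a$ is already determined by the labels $(F,G)$ in which $G$ is the facet met by the ray through $-a$. By Proposition~\ref{prop:chord}, this amounts to knowing which facets cast a shadow on that one facet when $P$ is projected along $a$. Our arguments do not decide whether every centrally symmetric polytope has a bisection fan~\cite[Question 2]{JJ}. Since all four fans above are normal fans of polytopes, one may also ask whether a bisection fan is polytopal whenever it exists.

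\end{document}
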